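\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\av#1{\left\langle#1\right\rangle}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}

\begin{document}

\title{Exact epidemic threshold for the SIS model with a fixed recovery time on random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the epidemic threshold of the susceptible-infectious-susceptible (SIS) model with a fixed recovery time $\tau$ on random networks. This model is not monotone, and its threshold has been known only through approximations. We cut the outbreak at the links that the disease crosses only once, and show that the pieces form an exact branching process. When the largest degree $\Delta$ is at most a small constant times the square of the branching factor $q$, we prove that there is a single critical infection rate $r_c$, and obtain: (\emph{i}) an exact equation for $r_c$; and (\emph{ii}) a closed formula with relative error $O(\Delta^3/q^6)$, uniformly in $\tau$ and in the degree distribution. The formula gives the leading error of the reinfection theory of Parshani, Carmi and Havlin. On heterogeneous networks this error is comparable to, or much larger than, the whole reinfection correction of that theory.
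\end{abstract}
\maketitle

Many infections leave no lasting immunity, so a person can catch the disease back from someone to whom they have passed it. The standard description of such infections is the SIS (susceptible/infectious/susceptible) model on a network of contacts \cite{Review}. We study its version with a fixed recovery time \cite{PCH,MD}. A node infected at time $t$ is infectious at times $t,\dots,t+\tau-1$ and susceptible again at $t+\tau$. While infectious, it transmits along each link, independently at each time, with probability $r\in(0,1)$. A susceptible node that receives a transmission is infected at the next time, whereas a transmission to an infectious node is lost. The outbreak starts from one random seed. The network is the configuration model: $N$ nodes carry stubs (half-links), which are paired uniformly at random. The degrees are at most $\Delta$, and their distribution tends to $P(k)$ as $N\to\infty$.

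The first quantity of interest is the rate $r_c$ above which the number $S$ of nodes ever infected can be of order $N$. If recovered nodes are immune (the SIR model), bond percolation gives $pq=1$ at the threshold \cite{Newman}, where
\begin{equation}
p=1-(1-r)^{\tau},\qquad q=\kappa-1=\av{k^2}/\av{k}-1 .
\end{equation}
Reinfections destroy this correspondence, because the nodes on the two sides of a link can go on affecting each other.

Mean-field theory \cite{PV} treats the link back to the infector like any other. Parshani, Carmi and Havlin \cite{PCH} gave this link its own reinfection probability $\pi$ and proposed
\begin{equation}
\label{pch}
pq+\pi=1,\qquad
\pi=\frac{1-(1-p\pi_t)^{q+1}}{(q+1)p},\qquad
\pi_t=\frac{1-(1-r)^{\tau+1}}{2-r}.
\end{equation}
Here $\pi_t\le p$ is the probability that a newly infected node transmits to its infector after the latter has recovered, and we have summed their binomial series for $\pi$. Later work developed pair and message-passing closures \cite{MF,SSM,CM}, most recently a hierarchy of closures for the present model by Mann and Dobson \cite{MD}. Their accuracy is assessed by simulation. Rigorous thresholds are available for exponentially distributed recovery times, that is, for the contact process \cite{Pemantle,LS,MV,BNNS,NNS}. In particular, Nam, Nguyen and Sly \cite{NNS} proved that its critical rate is asymptotic to $1/q$ when the degrees are large and concentrated. These proofs use monotonicity, which fails for a fixed recovery time: an extra transmission can make a node fall ill earlier, block a later infection, and so leave it healthy \cite{MD}. To our knowledge, even the existence of a single threshold has not been established for this model.

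In this Letter, we prove that the threshold exists and calculate it. A node reached along a link has $c$ further neighbors, its children, with probability $(c+1)P(c+1)/\av{k}$, so that $\av{c}=q$. Put
\begin{equation}
q_2=\av{c(c-1)},\qquad q_3=\av{c(c-1)(c-2)},\qquad \eps=\Delta/q^2\ge 1/q .
\end{equation}
Unless stated otherwise, the constants in $O(\cdot)$ are absolute.

\emph{Theorem. There is an absolute constant $\eps_0>0$ such that the following holds for every $P(k)$ with $\eps\le\eps_0$ and every $\tau\ge1$.}

(\emph{i}) \emph{There is a rate $r_c$ such that, as $N\to\infty$, $S$ stays bounded in probability for $r\le r_c$, while for each $r>r_c$ there are $\eta,\theta>0$ with $\Pr(S>\eta N)\to\theta$.}

(\emph{ii}) \emph{With the series $G$ and $F$ of Eq.~\eqref{FG} below, $r_c$ is the only rate with $pq\le1$ for which some $Z>0$ satisfies}
\begin{equation}
\label{exact}
G(Z)=1,\qquad F'(Z)=1 .
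\end{equation}

(\emph{iii}) \emph{At $r=r_c$,}
\begin{equation}
\label{main}
pq+q_2p^2\pi_t+\tfrac12 q_3p^3\pi_t^2+Aq_2p^4+Bp^2=1+O(\eps^3),
\end{equation}
\emph{where}
\begin{equation}
\label{AB}
A=\frac{(\tau+1)(9\tau^2+\tau+2)}{24\tau^3},\qquad
B=\frac{(\tau+1)(2\tau+1)}{6\tau^2}.
\end{equation}

We first map the outbreak on a tree to a branching process and show that its mean increases with $r$. We then carry the threshold over to the finite network, and finally evaluate the contribution of reinfections.

The mapping needs a few definitions. A \emph{period} is one spell of $\tau$ infectious steps. A period \emph{contacts} a neighbor if it transmits to it at least once, which has probability $p$. One contact causes at most one infection, since the period it starts outlasts the period that made it. Each node carries a stack of independent \emph{blocks} of coins, one coin for each link and each of the $\tau$ steps, and its $i$th period uses the $i$th block. A \emph{branch} is a tree whose nodes have independent numbers $c$ of children and whose root $o$ is infected at time $0$ by a parent outside the tree. Transmissions from $o$ to this parent, called \emph{outputs}, have no effect. We write $Z$ for the probability that there is never an output. The tree around the seed differs from a branch only in that its root has $k$ children and no parent. First periods alone form a branching process of mean $pq$, so the disease can survive on either tree when $pq>1$.

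Call a link a \emph{bridge} if it carries exactly one contact in the whole history, counting both directions. This contact necessarily points away from $o$. The \emph{cluster} consists of the nodes joined to $o$ by links that carry at least two contacts. A finite cluster almost surely has finitely many periods: a node with infinitely many passes this property to all its neighbors, whereas on a finite tree the disease dies out. We specify a finite cluster $\C$ by its nodes, their numbers of children $c_x$, and all the transmissions along its links. These data fix the number $m_x$ of periods of each node $x$ and the number $d_x$ of its children outside $\C$. Let $W(\C)$ be the product of the probabilities of the $c_x$ and of a factor $r$ or $1-r$ for each successful or failed attempt along the links of $\C$. Define
\begin{equation}
\label{FG}
G(z)=\sum_{\C}W(\C)\prod_{x\in\C}u_{m_x}(z)^{d_x},\qquad
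F(z)=\sum_{\C}(1-p)^{m_o}W(\C)\prod_{x\in\C}u_{m_x}(z)^{d_x},
\end{equation}
where $u_m(z)=(1-p)^m+mp(1-p)^{m-1}z$.

The term of $G(Z)$ that belongs to $\C$ is the probability $\mathcal P(\C)$ that the cluster is $\C$. To see this, prescribe $\C$ and at most one contact on each link leaving it. Consider the cut dynamics, in which $\C$ evolves alone and every contacted subtree evolves as a separate branch. By induction on time, the true and the cut dynamics agree until one of these branches produces an output. The prescribed event therefore occurs exactly when the coins of $\C$ have the prescribed values and none of the branches has an output. These conditions involve disjoint sets of coins, so each outgoing link of $x$ contributes $u_{m_x}(Z)$. The same argument shows that the subtrees behind the bridges are independent branches conditioned to have no output. Imposing this condition on $o$ itself costs the factor $(1-p)^{m_o}$. The cut is in the spirit of regeneration for random walks on trees \cite{LPP}, and the factorization is the one behind dynamic message passing \cite{KN}.

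Suppose that the clusters of the branch and of the seed are almost surely finite. Then $G(Z)=1$, which determines $Z$ because $G$ is strictly increasing. The clusters behind successive bridges form a Galton--Watson process with generating function $F(Zs)/Z$ and mean
\begin{equation}
\label{R}
R=F'(Z)=\sum_{\C}\mathcal P(\C)(1-p)^{m_o}K(\C),\qquad
K(\C)=\sum_{x\in\C}\frac{d_xm_xp}{1-p+m_xpZ}.
\end{equation}
A cluster may have no bridges, so the disease survives with positive probability, on either tree, if and only if $R>1$. Let $X_L$ be the number of nodes at depth $L$ that are ever infected. A surviving supercritical Galton--Watson process has infinitely many infinite lines of descent, which forces $X_L\to\infty$. By Fatou's lemma,
\begin{equation}
\label{bL}
b_L\equiv\av{X_L\,\mathbf 1\{\text{no output}\}}\to\infty\qquad\text{if }R>1 .
\end{equation}

We next show that clusters are small whenever $pq\le1$. In this range $p\le\eps$ and $\Delta p^2\le\eps$. Complete the tree so that every node has $\Delta$ children, and let \emph{every} contact start a new period, using the same stacks. In this \emph{free process} the number $\bar m_x$ of periods of $x$ does not depend on the order in which periods are handled \cite{DF}, and it does not involve the $c_x$. Each true period except the first needs a contact of its own, so induction on time gives $m_x\le\bar m_x$. Call every contact on a link after the first an \emph{excess} contact, and let $\Omega$ be the number of excess contacts in the free cluster. The links of this cluster carry at most $2\Omega$ contacts, so its nodes have at most $1+2\Omega$ periods in all. Also $\bar m_o\le1+\Omega$. We claim that
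\begin{equation}
\label{mom}
\av{\binom{\Omega}{j}}=O(\eps^j),\qquad j=1,2,3 .
\end{equation}

First, $\av{3^{\bar m_o}}\le6$. Indeed, let $M$ be the number of free periods of $o$ within a given number of generations of contacts, and let $\psi=\av{3^M}$. Each child is contacted with probability $p$. Each of its resulting periods contacts $o$ with probability $p$, and each such contact starts an independent copy of the process. After one more generation $\psi$ is therefore at most
\[
3\left\{1+p\left[\av{(1+p(\psi-1))^{M}}-1\right]\right\}^{\Delta}.
\]
By convexity, $\av{(1+y)^M}-1\le y(\psi-1)/2$ for $0\le y\le2$. If $\psi\le6$, the new value is thus at most $3\exp(25\eps/2)\le6$, and the bound follows by induction. Applied to successive subtrees, it also shows that every $\bar m_x$ is finite.

Now let $U$ be a union of at most three finite paths from $o$. Prescribe the number of contacts in each direction on each link of $U$, with total $h$. Suppose that a node of $U$ is to receive $i$ of these contacts (counting the initial infection at $o$) and to send $l$. Together with its subtrees outside $U$, it turns the $i$ contacts into a number of periods dominated by a sum of $i$ independent copies of $\bar m_o$. Each period contacts each of at most four neighbors in $U$ with probability $p$. Apply Markov's inequality to $(1+1/4p)$ raised to the number of contacts sent. Since $(5/4)^4<3$, at least $l$ are sent with probability at most $6^i(4p)^l$. Different nodes of $U$ use disjoint coins here, so the prescription has probability at most $6(24p)^h$.

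A set of $j$ excess contacts of the free cluster spans such a tree $U$. If $U$ has $\ell$ links, then $h\ge2\ell$ and $\omega\equiv h-\ell\ge j$. There are at most $(4\Delta)^\ell$ choices of $U$, at most $4^h$ prescriptions, and at most $2^h$ sets of contacts. Moreover $\Delta^\ell p^h=(\Delta p^2)^\ell p^{h-2\ell}\le\eps^{\omega}$, with $\ell\le\omega$ and $h\le2\omega$. The sum over all choices is bounded by $6\sum_{\omega\ge j}\omega\,(C\eps)^\omega$ with an absolute $C$, which proves Eq.~\eqref{mom}.

Clusters, including that of the seed, are therefore finite, and $1-Z\le p\av{m_o}=O(p)$. For any fixed polynomial $f$ of degree at most three,
\begin{equation}
\label{poly}
\av{f(\Omega)\mathbf 1\{\Omega\ge1\}}=O(\eps),\qquad
\av{f(\Omega)\mathbf 1\{\Omega\ge3\}}=O(\eps^3).
\end{equation}
These bounds also apply to sums over nodes $x$ that contain one extra factor $pc_x$. The reason is that $c_x$ is independent of the free process and of the presence of $x$ in the true tree, so the factor averages to $pq\le1$.

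We can now show that $R$ crosses $1$ only once. Write $R=R_0+R_1$, where $R_0$ comes from clusters with a single node. Since $K\le2p\sum_xc_xm_x$,
\begin{equation}
R_0=p(1-p)\av{c\,[1-p(1-Z)]^{c-1}}=pq\,[1+O(\eps)],\qquad R_1=O(\eps).
\end{equation}
Hence $R<1$ for $pq\le1/2$. Take two rates $r<r'$ with $1/2\le pq<p'q\le1$. Denote the change of a quantity between them by $\delta$, and put $\lambda=\delta\ln p$ and $\zeta=|\delta Z|/p$. For $1-z=O(p)$,
\[
p\,\partial_p\ln u_m=-\frac{mp\,[(1-p)(1-z)+(m-1)pz]}{(1-p)(1-p+mpz)}=O(m^2p^2),
\qquad \partial_z\ln u_m=O(mp).
\]
Also $\delta\ln r\le2\lambda$ and $\tau\,\delta\ln(1-r)=O(p\lambda)$. As $d_xp^2\le\eps$, it follows that
\[
|\delta\ln\mathcal P(\C)|\le(\lambda+\zeta)H(\C).
\]
Here $H=O(\eps)$ for a single node. For other clusters $H=O[(\sum_xm_x)^2+\xi]$, where $\xi$ is the number of transmissions along the links of $\C$. Given all the contacts of the free process, each of them contains on average $\tau r/p\le2$ transmissions. By Eq.~\eqref{poly}, at both rates the mean of $m_oH$ is $O(\eps)$, and so is the contribution of clusters with more than one node to the mean of $K(H+m_o)$.

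We apply the inequality $|\delta g|\le(g+g')|\delta\ln g|$, valid for positive $g$ and $g'$, to each term of
\[
1-Z=\sum_{\C}\mathcal P(\C)\,[1-(1-p)^{m_o}].
\]
The bracket is at most $m_op$ and its logarithm changes by at most $\lambda$. This gives $\zeta=O[\lambda+\eps(\lambda+\zeta)]$, so $\zeta=O(\lambda)$. In Eq.~\eqref{R}, the logarithm of $(1-p)^{m_o}K$ then changes by $O(m_o\lambda)$, and the same inequality yields
\begin{equation}
\delta R_1=O(\eps\lambda),\qquad\text{whereas}\qquad \delta\ln R_0=\lambda\,[1+O(\eps)].
\end{equation}
Thus $R$ is continuous and strictly increasing for $1/2\le pq\le1$.

When $R<1$, the mean number $n$ of infected nodes in a branch is finite, and $n\ge ZR/(1-R)$. Let $f_{v,i}$ be the number of children of $v$ not contacted before its $i$th period. That period infects on average $pf_{v,i}$ of them, and $f_{v,1}=c_v$ is independent of whether $v$ is infected. Counting every infected node other than $o$ at its first infection, we obtain the exact counterpart of Eq.~\eqref{pch}:
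\begin{equation}
\label{balance}
pq+\Pi=1-\frac1n,\qquad
\Pi=\frac1n\av{\sum_vY_v},\qquad Y_v=p\sum_{i=2}^{m_v}f_{v,i}.
\end{equation}
In particular $R<1$ is impossible at $pq=1$. Hence exactly one rate $r_c$ with $pq\le1$ has $R=1$, and it is characterized by Eq.~\eqref{exact}. As $r$ increases to $r_c$, $n$ diverges and $pq+\Pi\to1$.

It remains to show that $r_c$ is the threshold of the finite network. There, one cannot discard the interference from other infected nodes, since it may harm the outbreak as well as help it. We therefore allow the worst case. A \emph{driver} decides at each time $t\ge0$ whether the parent of a branch is infectious, in which case the parent transmits to $o$ with probability $r$. The driver may use the earlier outputs and independent randomness, but it has no other information about the branch. Let $a_L$ be the infimum of $\av{X_L}$ over all drivers. We claim that $a_L\to\infty$ for $r>r_c$.

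Once a child of $o$ is infected, its subtree is a branch for which the rest of the system acts as a driver. For every driver, therefore,
\begin{equation}
\label{rec}
\av{X_L}\ge\av{X_1}a_{L-1}\ge pq\,a_{L-1}.
\end{equation}
This shows that $a_L>0$ and proves the claim when $pq>1$. Otherwise $R>1$. It suffices to consider a deterministic driver. Let $\mathcal B$ be the set of times at which it makes the parent infectious if no output ever arrives, and let $\mu$ be a large integer. There are two cases.

If $|\mathcal B|\le\mu$, the coins of the parent at these times all fail with probability at least $(1-r)^\mu$. This event is independent of the undriven branch. If it occurs and the undriven branch has no output, the driven and undriven branches coincide. Hence $\av{X_L}\ge(1-r)^\mu b_L$.

If $|\mathcal B|>\mu$, let $J$ be the index of the first block of $o$ that contains an output, and let $J_v$ be that of the first block that contacts the child $v$. These are independent geometric variables, with $\Pr(J_v\le J)=1/(2-p)$. Should $o$ have fewer than $J$ periods, no output arrives and the parent makes an attempt at every time in $\mathcal B$. Each success either finds $o$ infectious or infects it, and one period accounts for at most $\tau+1$ successes. Thus $m_o\ge\min\{J,Q/(\tau+1)\}$, where $Q$ counts the successful coins of the parent at the first $\mu$ times of $\mathcal B$. The variable $Q$ is binomial and independent of the branch, and $v$ is infected if $J_v\le m_o$. We get a lower bound on $\av{X_1}$ that is the same for all these drivers and tends to $q/(2-p)>1$ as $\mu\to\infty$.

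Fixing $\mu$ and using Eq.~\eqref{rec}, we find a constant $\beta>1$ with
\begin{equation}
a_L\ge\min\{(1-r)^\mu b_L,\ \beta a_{L-1}\}.
\end{equation}
With Eq.~\eqref{bL}, this proves the claim. Choose $L$ with $a_L>4$. Deterministic drivers form a compact product space, and the mean number of nodes at depth $L$ infected by time $T$ depends on only finitely many of their decisions. By compactness, there is a single $T\ge L$ for which this mean exceeds $4$ under every driver.

We now build the network as the disease spreads. In this part of the argument, constants may depend on $P(k)$, $\tau$ and $r$, but not on $N$ or $\eta$. A stub is \emph{opened} when it transmits while still unpaired, and it is then given a random partner. Let $y_t$ stubs be opened at time $t$, and put $I_t=y_0+\dots+y_t$, so that $I_\infty/\Delta\le S\le I_\infty+1$. Let $\mathcal F_t$ be the history up to just before these $y_t$ stubs are paired. The opened stubs of a node are regarded as offspring of the opened stub that first infected it, with ties broken by a fixed order. For a stub $\sigma$ opened at time $t$, let $V_\sigma$ be the number of its $L$th-generation descendants opened by time $t+T$. Each stub has at most one ancestor $L$ generations back, so the $V_\sigma$ of all stubs opened by time $t$ sum to at most $I_{t+T}$.

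Suppose that $I_t\le\eta N$, and condition on $\mathcal F_t$. Reveal first the network within distance $T+1$ of the nodes infected so far, never starting a pairing from $\sigma$. This involves $O(\eta N)$ nodes and leaves $\sigma$ unpaired with probability $1-O(\eta)$. Then reveal the network behind $\sigma$ to depth $T$. Up to an error $O(\eta)+o(1)$ in total variation, it consists of new nodes and is distributed as a branch independent of the first part. The disease moves one link per step, so until time $t+1+T$ the two parts interact only through $\sigma$, and the first acts as a driver for the second. Since $V_\sigma\le\Delta^L$, we obtain $\av{V_\sigma|\mathcal F_t}\ge3$ for small $\eta$ and large $N$.

Each $V_\sigma$ depends only on the links and coins within distance $2T+2$ of $\sigma$. Reveal these for all $y_t$ stubs, first pairing by pairing and then the coins node by node. This takes $O(y_t)$ steps. Two outcomes of one pairing can be coupled so that the final networks differ by a switch of two links \cite{Wormald}. Such a switch, or a change in the coins of one node, alters $\sum_\sigma V_\sigma$ by $O(1)$. The Azuma--Hoeffding bound then gives, for a small constant $\rho>0$,
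\begin{equation}
\av{e^{-\rho(\sum_\sigma V_\sigma-2y_t)}\,\Big|\,\mathcal F_t}\le e^{-\rho y_t+O(\rho^2)y_t}\le1 .
\end{equation}
The exponential on the left is determined by $\mathcal F_{t+T}$. Its products over the times in one residue class modulo $T$, stopped when $I_t>\eta N$, thus form a nonnegative supermartingale. Apply the maximal inequality to each of the $T$ classes. For any $\nu>0$, with probability at least $1-Te^{-\rho\nu/T}$, we have $I_{t+T}\ge2I_t-\nu$ for all $t$ with $I_t\le\eta N$. Letting $t\to\infty$,
\begin{equation}
\label{gap}
\Pr(\nu<I_\infty\le\eta N)\le Te^{-\rho\nu/T}.
\end{equation}

For any $r$ and fixed $\nu$, the outbreak can be coupled to the one on the tree of the seed, with probability tending to $1$, until more than $\nu$ stubs have been opened. So $\Pr(I_\infty>\nu)$ converges to its value on the tree, which decreases to the survival probability $\theta$ as $\nu\to\infty$. For $r\le r_c$ we have $\theta=0$, and $S$ is bounded in probability. For $r>r_c$ we have $\theta>0$, and Eq.~\eqref{gap} gives $\Pr(S>\eta N/\Delta)\to\theta$. This proves parts (\emph{i}) and (\emph{ii}).

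To complete the calculation, we evaluate $\Pi$ for $r<r_c$. The \emph{isolated} process of an infected node $x$ is the process in its subtree, with the same stacks, when $x$ receives nothing from its parent after its first infection. Let $Y_x^0$ be the value of $Y_x$ in that process. It equals $Y_x$ unless the parent contacts $x$ more than once. Let $D_x$ be the sum of $Y_v-Y_v^0$ over the infected children $v$ of $x$, and let $D_x^0$ be its value in the isolated process of $x$. Then $\sum_vY_v=\sum_x(Y^0_x+D_x)$. Given that $x$ is infected, $Y_x^0$ and $D_x^0$ are distributed as $Y_o$ and $D_o$.

For $D_x\ne D_x^0$, two things are needed. First, the parent of $x$ must be reinfected and contact $x$ a second time, which takes two excess contacts on links above or outside the subtree of $x$. Second, in one of the two processes, $x$ must contact a child $v$ twice. Let $w$ be the top node of the cluster containing $x$, that is, $o$ or the lower end of a bridge. The free process started at $w$ bounds both processes, so its cluster contains $v$ and has at least three excess contacts. Since $Y_v,Y_v^0\le pc_v\bar m_v$, Eq.~\eqref{poly} bounds the mean total error by $O(\eps^3)$ for each infected $w$. Therefore
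\begin{equation}
\label{Pi}
\Pi=\av{Y_o}+\av{D_o}+O(\eps^3).
\end{equation}

A child has no influence on $o$ until it is contacted. If $m'$ is the number of periods of $o$ with one of its $c$ children removed, then
\begin{equation}
\label{cavity}
\av{Y_o}=\sum_{i\ge2}p(1-p)^{i-1}\av{c\,\mathbf 1\{m'\ge i\}}.
\end{equation}
Say that a child \emph{echoes} a block of $o$ if that block first transmits to it at its $s$th step, and the first block of the child transmits to $o$ in one of its last $s$ steps. For a previously uninfected child, these are the steps at which $o$ has recovered. As in Ref.~\cite{PCH}, an echo has probability
\[
\sum_{s=1}^{\tau}r(1-r)^{s-1}[1-(1-r)^s]=p\pi_t .
\]

Until $o$ is reinfected, the subtrees of its children evolve independently. Let $\phi$ be the probability that a given child, on its own, would reinfect $o$. A contacted child fails to do so exactly when it does not echo and none of its later periods contacts $o$. Hence
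\[
\phi=p-p(1-\pi_t)\av{(1-p)^{m_o-1}}=O(p^2).
\]
By Eq.~\eqref{mom}, $\av{(1-p)^{m_o-1}}=1-p\Pr(m_o\ge2)+O(p\eps^2)$. Also $\Pr(m_o\ge2)=\av{1-(1-\phi)^c}=q\phi+O(\eps^2)$. Solving for $\phi$,
\begin{equation}
\phi=p\pi_t(1+qp^2)+O(p^2\eps^2).
\end{equation}
The term $i=2$ of Eq.~\eqref{cavity} is thus
\[
p(1-p)\av{c\,[1-(1-\phi)^{c-1}]}=q_2p^2\pi_t(1-p+qp^2)-\tfrac12q_3p^3\pi_t^2+O(\eps^3).
\]

For $i=3$, suppose that $\Omega\le2$. A third period then requires contacts to $o$ from two distinct children, each with a single period. A child infected by the first block has recovered by time $2\tau$, too early to start a third period of $o$. So one child echoes the first block and the other echoes the second. Conversely, such a pair uses up both excess contacts, is unique, and does produce a third period. In general there are at most $\Omega^2$ such pairs, and their mean number is $(c-1)(c-2)(p\pi_t)^2$. By Eq.~\eqref{poly}, the term $i=3$ equals $q_3p^3\pi_t^2+O(\eps^3)$. The terms $i\ge4$ require $\Omega\ge3$ and sum to $O(\eps^3)$. Altogether,
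\begin{equation}
\label{Yo}
\av{Y_o}=q_2p^2\pi_t(1-p+qp^2)+\tfrac12q_3p^3\pi_t^2+O(\eps^3).
\end{equation}

The last contribution, $D_o$, vanishes unless some child $v$ is contacted twice. If $\Omega\le2$, the only other excess contact is then the echo that reinfected $o$, from a child $j$ that may be $v$ itself. In this case $Y_v^0=0$, and $Y_v=pf_{v,2}$ if the second block of $o$ reinfects $v$. Here $f_{v,2}$, the number of children missed by the first block of $v$, has mean $(1-p)q$ and is independent of the coins on the links of $o$. We may therefore sum $pf_{v,2}$ over all pairs $(v,j)$ whose coins have this pattern. The sum equals $D_o$ when $\Omega\le2$, and by Eq.~\eqref{poly} the remaining cases contribute $O(\eps^3)$.

Let $v$ and $j$ be infected at times $s_v,s_j\in\{1,\dots,\tau\}$. The echo reinfects $o$ at a time $\tau+s'$ with $1\le s'\le s_j$. The second block first reaches the recovered $v$ at a time $\tau+s'+s''$, with $0\le s''<\tau$ and $s'+s''\ge s_v$. For $j\ne v$, put $l=\tau+1-s'$. There are $l$ values of $s_j$ and $\tau^2-l(l-1)/2$ pairs $(s_v,s'')$. For $j=v$, put $l=\tau-(s_v-s')$. There are $l$ pairs $(s_v,s')$ and $l$ values of $s''$. The numbers of admissible timings are thus
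\begin{equation}
\sum_{l=1}^{\tau}l\left[\tau^2-\frac{l(l-1)}2\right]=A\tau^4,\qquad
\sum_{l=1}^{\tau}l^2=B\tau^3 .
\end{equation}
Each timing has probability $(p/\tau)^4$ in the first case and $(p/\tau)^3$ in the second, up to a factor $1+O(p)$. Consequently,
\begin{equation}
\label{Do}
\av{D_o}=pq\,(Aq_2p^4+Bqp^3)+O(\eps^3).
\end{equation}
Insert Eqs.~\eqref{Pi}, \eqref{Yo} and \eqref{Do} into Eq.~\eqref{balance}, and let $r$ increase to $r_c$. Since $\Pi=O(\eps)$, we have $pq=1+O(\eps)$, and hence $1-p+qp^2=1+O(\eps^2)$. The right-hand side of Eq.~\eqref{Do} becomes $Aq_2p^4+Bp^2+O(\eps^3)$. This gives Eq.~\eqref{main} and completes the proof.

We now compare the true threshold $p_c=p(r_c)$ with the solution $p_*$ of Eq.~\eqref{pch} on specific networks. Suppose first that $q\to\infty$ with $\Delta/q$ bounded; the error terms then depend on this bound. Put $g_2=q_2/q^2$, $g_3=q_3/q^3$ and $\alpha=(\tau+1)/2\tau$, so that $\pi_t=\alpha p+O(p^2)$. Equations~\eqref{main} and \eqref{pch} become, respectively,
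\begin{align}
pq+g_2\pi_t+p^2\left[Ag_2+B+\alpha^2\left(\tfrac12g_3-2g_2^2\right)\right]&=1+O(q^{-3}),\\
pq+\pi_t-\tfrac12\alpha^2p^2&=1+O(q^{-3}).
\end{align}
On random regular networks, $g_2=1-1/q$ and $g_3=1+O(1/q)$, and subtraction gives
\begin{equation}
\label{regular}
p_c-p_*=\frac{(\tau^2-1)(\tau+2)}{24\,\tau^3q^3}+O(q^{-4}).
\end{equation}
Equation~\eqref{pch} is thus very accurate on these networks, although for $\tau\ge2$ it is not exact. For Erd\H{o}s--R\'enyi degrees cut off at twice their mean, $g_2$ and $g_3$ equal $1$ up to exponentially small terms. The right-hand side of Eq.~\eqref{regular} then acquires the extra term $-\alpha/q^3$, which makes the difference negative for every $\tau$. In general,
\begin{equation}
p_c-p_*=-\frac{(g_2-1)\,\alpha}{q^2}+O(q^{-3}).
\end{equation}
When the spread of the degrees is comparable to their mean, this error has the same order as the entire shift $1/q-p_*$ attributed to reinfections. The cause is that a node with many children is both more likely to be reinfected and more infectious afterwards. Pair closures for the contact process also depend on the degree distribution beyond $\kappa$ \cite{MF}.

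The effect is strongest on scale-free networks, with $P(k)\propto k^{-\gamma}$ for $1\le k\le\Delta$ and $2<\gamma<5/2$. For large $\Delta$, $q\sim\Delta^{3-\gamma}$ and $\eps\sim\Delta^{2\gamma-5}\to0$, so the theorem applies. The leading reinfection term $q_2p^2\pi_t$ is of order $\eps$, and it exceeds $\pi$ by the diverging factor $\Delta^{\gamma-2}$. The condition on $\eps$ fails for large $\Delta$ beyond $\gamma=5/2$, where hubs are known to take control of the contact process \cite{CPS}.

Our results are limited in three ways. The constant $\eps_0$ has not been optimized, so the theorem requires a large branching factor. For any bounded degrees with $q\ge2$, the proof still shows that $R>1$ is the exact outbreak criterion whenever clusters are finite, but it does not show that $R$ crosses $1$ only once. Degree distributions without a cutoff, including the Poisson distribution itself, are not covered. Finally, our threshold concerns the size of an outbreak, and we have not estimated the lifetime of the endemic state.

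In summary, the SIS model with a fixed recovery time becomes an exact branching process when its units are taken to be clusters of repeated contacts. For $\Delta\le\eps_0q^2$ these clusters are small, and their mean offspring number crosses $1$ at a single rate. A bound that holds against any driver replaces monotonicity and shows that this rate is the outbreak threshold of the finite network. Counting the smallest clusters then gives the threshold in closed form, with a controlled error.

\end{document}
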